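\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the scaling limit theorem for the\\
parabolic Anderson model with exponential potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parabolic Anderson model describes heat flow on $\Z^d$ through a random
potential, started from a unit mass at the origin. For independent exponential
potentials, Lacoin and M\"orters showed that the normalised solution, seen on
the scale $t/\log\log t$, converges in law to a point mass at a random
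location. We give a short proof of this theorem from the Feynman--Kac formula
alone. One geometric series controls all negligible paths, and one inequality,
based on lack of memory, locates the point mass. No truncation, order
statistics, point processes or spectral theory are needed. A few more lines
give the weak asymptotics of the total mass and localisation in a single site.
\end{abstract}

\section{Introduction and main results}

\subsection{Overview and background}

Given a random potential $(\xi(z)\colon z\in\Z^d)$, the \emph{parabolic
Anderson model} is the initial value problem
\[
\partial_t u(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\one_0(z),
\qquad t>0,\ z\in\Z^d,
\]
where $\Delta f(z)=\sum_{x\sim z}[f(x)-f(z)]$. Since the work of G\"artner and
Molchanov~\cite{GM90}, the central topic has been \emph{intermittency}, the
tendency of the solution to put nearly all of its mass on a few small, remote
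islands. The shape of the islands was studied in~\cite{GKM07}, and the growth
of the total mass for heavy tailed potentials in~\cite{HMS08}. For Pareto
potentials a single site carries the mass with high
probability~\cite{KLMS09}; see~\cite{S26} for recent finer results in this
case.

For exponential potentials, Lacoin and M\"orters~\cite{LM12} proved a scaling
limit theorem which shows that there is one island and identifies the law of
its position. Their proof divides the paths in the Feynman--Kac formula into
six classes. It uses almost sure estimates for the order statistics of the
potential in growing balls and the convergence of a point process on a
compactified space, and takes several ingredients from~\cite{HMS08}.

Later work reaches stronger conclusions with more machinery. Sidorova and
Twarowski~\cite{ST14} showed that the island is a single site for Weibull
potentials with parameter $\gamma<2$, which includes the exponential case.
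They add an analysis of the principal eigenfunction to the tools above.
Fiodorov and Muirhead~\cite{FM14} covered all $\gamma>0$ by spectral methods.
Muirhead and Pymar~\cite{MP16} developed a more probabilistic route to such
results, based on local principal eigenvalues and five classes of paths in a
large box. Double-exponential tails are treated in~\cite{BKS18}.

The aim of this paper is a short, self-contained proof of the theorem of Lacoin
and M\"orters. We keep the basic strategy of~\cite{HMS08,LM12}: compare the
solution with the maximum of a penalised potential, integrate out the holding
times along each path, and use that sites of high potential are rare and not
adjacent. Visits to such sites are counted in a similar way
in~\cite{KLMS09,ST14}. Three changes remove most of the work.
\begin{itemize}
\item We penalise distance at slightly less than its true cost. The spare cost
outweighs the number of paths of \emph{every} length, so paths need not be
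sorted by their number of jumps. Perturbed penalties occur as auxiliary objects
in~\cite{LM12,ST14}. Here the perturbation is larger, and the perturbed problem
is the only variational problem that has to be analysed.
\item We call a site high if its \emph{penalised} potential is high. The whole
lattice then contains finitely many high sites, and two first moments replace
the boxes and order statistics.
\item We obtain the law of the optimal site and its lead over all other sites
from one explicit inequality, \eqref{race} below. This is a variant of the
classical race between exponential clocks, also known as the Gumbel-max
trick (see~\cite{HKPS}), and it replaces the point processes.
\end{itemize}

\subsection{Statement of results}

Let $d\ge1$ and let the $\xi(z)$, $z\in\Z^d$, be independent with
$P(\xi(z)>v)=e^{-v}$ for $v\ge0$. Let $u$ be the unique nonnegative solution
and $U(t)=\sum_z u(t,z)$ its total mass. For $a>0$ put
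\[
\nu_t^a=\sum_{z\in\Z^d}\frac{u(t,z)}{U(t)}\,\delta\Big(\frac za\Big),
\]
where $\delta(x)$ is the Dirac measure at $x$. This is a random element of the
space of probability measures on $\R^d$ with the weak topology. We write
$|\cdot|$ for the $\ell^1$-norm and $\Rightarrow$ for convergence in law. The
following is the main result of~\cite{LM12}, where it is Theorem~3.

\begin{theorem}[Scaling limit theorem]\label{main}
Let $r_t=t/\log\log t$. Then, as $t\uparrow\infty$,
\[
\nu_t^{r_t}\Rightarrow\delta(Y),
\]
where $Y$ has density $2^{-d}e^{-|x|}$ on $\R^d$. In other words, the
coordinates of $Y$ are independent standard exponential variables with
independent uniform signs.
\end{theorem}

Our estimates also give two other known results at little extra cost. Neither
is used in the proof of Theorem~\ref{main}.

\begin{theorem}[Weak asymptotics and complete localisation]\label{extra}
As $t\uparrow\infty$, the following hold.
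\begin{itemize}
\item[(a)] For every $v\in\R$,
\[
P\Big(\frac1t\log U(t)-d\log t+d\log\log\log t\le v\Big)
\to\exp\big\{-2^de^{-v-2d}\big\}.
\]
\item[(b)] If $Z_t^*$ is the maximiser of $\xi(z)-|z|/r_t$, then
$u(t,Z_t^*)/U(t)\to1$ in probability.
\end{itemize}
\end{theorem}

\begin{remark}
Part~(a) is Theorem~1 of~\cite{LM12}. The arXiv version of that statement has
$+2d$ in the exponent, but the bounds used to prove it give the sign above.
Part~(b) is the exponential case of \cite[Theorem~1.1]{ST14}.
\end{remark}

\section{Proof of the main results}

\subsection{Overview}\label{se.over}

The only result on the model that we quote is \cite[Theorem~2.1]{GM90}. For
our potential it says that almost surely there is a unique nonnegative
solution, given by the Feynman--Kac formula
\[
u(t,z)=\E\Big[\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}\one\{X_t=z\}\Big].
\]
Here $\E$ averages over a random walk $(X_s)$ with generator $\Delta$ and
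$X_0=0$.

A \emph{path} with $n\ge0$ steps is a sequence $y=(y_0,\dots,y_n)$ in $\Z^d$
with $y_0=0$ and $|y_i-y_{i-1}|=1$. The probability that up to time $t$ the
walk traces out $y$, with its first $n$ holding times in
$ds_0,\dots,ds_{n-1}$, is $e^{-2dt}ds_0\cdots ds_{n-1}$. Hence
\begin{equation}\label{paths}
e^{2dt}u(t,z)=\sum_{y\text{ ending at }z}I_t(y),
\end{equation}
where the \emph{weight} of $y$ is
\begin{equation}\label{weight}
I_t(y)=\int_{\R_+^n}\exp\Big\{\sum_{i<n}s_i\xi(y_i)
+\Big(t-\sum_{i<n}s_i\Big)\xi(y_n)\Big\}
\one\Big\{\sum_{i<n}s_i<t\Big\}\,ds_0\cdots ds_{n-1},
\end{equation}
read as $e^{t\xi(0)}$ if $n=0$.

From now on $t$ is larger than a constant depending only on $d$, and we mostly
drop it from the notation. All $o(\cdot)$ and $O(\cdot)$ bounds are
deterministic. Put
\[
\theta=\log\log t,\qquad \kappa=\theta-4\log\theta,\qquad
\rho=t/\kappa,\qquad \eps=\theta^{-1/2},
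\]
and note that $\rho/r_t\to1$. A typical step will cost a path a factor of about
$e^{-\theta}$, of which we charge only $e^{-\kappa}$. Thus our penalised
potential is
\[
\psi(z)=\xi(z)-|z|/\rho .
\]
With $w(z)=e^{-|z|/\rho}$ we have
\begin{equation}\label{tail}
P\big(\psi(z)>v\big)=w(z)e^{-v}\quad\text{for }v\ge0,
\qquad W:=\sum_{z\in\Z^d}w(z)\sim(2\rho)^d .
\end{equation}
By the Borel--Cantelli lemma, $\psi$ is almost surely positive at only finitely
many sites. As $\psi(0)>0$ and there are no ties, it has a maximum $M>0$,
attained at a unique site $Z$. In particular $U(t)<\infty$, because
$\int_0^t\xi(X_s)\,ds\le tM+\kappa J$, where the number $J$ of jumps up to time
$t$ is Poisson distributed.

Let $h=(d-\frac13)\log t$. We call a site $z$ \emph{high} if $\psi(z)>h$ and
\emph{low} otherwise, and write $N$ for the number of high sites. Let $G_t$ be
the event that
\begin{itemize}
\item[(G1)] $N\le t^{1/3}$, and no two high sites are neighbours;
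\item[(G2)] $|M-d\log t|\le\frac16\log t$ and $|Z|\le\rho\log\theta$;
\item[(G3)] $\psi(z)<M-2\eps$ for all $z\ne Z$.
\end{itemize}
We will see that $P(G_t)\to1$. On $G_t$ the argument is deterministic and
consists of two bounds.

\begin{lemma}[Lower bound]\label{lower}
On $G_t$ we have $e^{2dt}U(t)\ge\exp\{tM-o(t\eps)\}$.
\end{lemma}

For the upper bound we give each path $y=(y_0,\dots,y_n)$ the \emph{score}
\[
\Psi(y)=\max_{i\le n}\xi(y_i)-\frac{D(y)}\rho,
\qquad\text{where }D(y)=\max_{i\le n}\big(|y_i|+|y_n-y_i|\big).
\]
If $z$ is the site of largest potential on $y$, then
$D(y)\ge|z|+|y_n-z|$, and so
\begin{equation}\label{score}
\Psi(y)\le\psi(z)-|y_n-z|/\rho .
\end{equation}
A path therefore has a poor score both when it misses $Z$ and when it ends far
from $Z$, and one estimate covers the two cases.

\begin{proposition}[Upper bound]\label{upper}
On $G_t$ we have, uniformly in $a\ge M-\eps$,
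\[
\sum_{y\colon\Psi(y)\le a}I_t(y)\le\exp\{ta+o(t\eps)\}.
\]
\end{proposition}

Section~\ref{se.aux} deals with (G1) and Lemma~\ref{lower},
Section~\ref{se.upper} with Proposition~\ref{upper}, and Section~\ref{se.vari}
with (G2), (G3) and the law of $Z$. Theorem~\ref{main} is deduced in
Section~\ref{se.main} and Theorem~\ref{extra} in Section~\ref{se.extra}.

\subsection{Auxiliary results}\label{se.aux}

\begin{lemma}[High sites are rare and isolated]\label{high}
The probability of {\rm(G1)} tends to one.
\end{lemma}

\begin{proof}
By~\eqref{tail}, a site $z$ is high with probability
$w(z)t^{1/3-d}\le t^{1/3-d}$. Since $W=o(t^d)$, we get
$E[N]=Wt^{1/3-d}=o(t^{1/3})$. By independence, the expected number of
neighbouring pairs of high sites is at most
$2d\,t^{1/3-d}E[N]=o(t^{2/3-d})$, which tends to zero. Now apply Markov's
inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
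Take a path $y$ to $Z$ with $n=|Z|$ steps; by (G2), $n\le\rho\log\theta\le t$.
Restrict the integral~\eqref{weight} to $s_i\le1/\log t$ for all $i$. Using
$\xi\ge0$ and then $t\xi(Z)=tM+\kappa n$, we get
\[
\log I_t(y)\ge-n\theta+\Big(t-\frac n{\log t}\Big)\xi(Z)
=tM-n\Big(4\log\theta+\frac{\xi(Z)}{\log t}\Big).
\]
By (G2), $\xi(Z)=M+n/\rho\le(d+1)\log t$. The subtracted term is therefore
$O(t(\log\theta)^2/\theta)=o(t\eps)$, and the claim follows
from~\eqref{paths}.
\end{proof}

\subsection{The upper bound}\label{se.upper}

\begin{proof}[Proof of Proposition~\ref{upper}]
Fix a path $y$ with $n$ steps and $\Psi(y)\le a$. Write $D=D(y)$, let $\ell$ be
the number of indices $i<n$ for which $y_i$ is low, and put
\[
\lambda=a+D/\rho+1/\theta .
\]
Since $\Psi(y)\le a$, we have $\lambda-\xi(y_i)\ge1/\theta$ for all $i\le n$.
If $y_i$ is low, then $\xi(y_i)\le h+|y_i|/\rho\le h+D/\rho$, so
$\lambda-\xi(y_i)\ge M-\eps-h$. By (G2),
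\begin{equation}\label{room}
M-\eps-h\ge\tfrac16\log t-\eps\ge e^\theta/\theta .
\end{equation}
Take the factor $e^{\lambda t}$ out of~\eqref{weight}, which replaces $\xi$ by
$\xi-\lambda$. The last term in the exponent is now negative. Dropping it, and
then the indicator, gives
\begin{equation}\label{product}
I_t(y)\le e^{\lambda t}\prod_{i<n}\frac1{\lambda-\xi(y_i)}
\le e^{\lambda t}\,\theta^n\,e^{-\theta\ell}.
\end{equation}

Next we claim that
\[
\ell\ge\frac{n-1}2\qquad\text{and}\qquad \ell\ge D-2N .
\]
The first inequality holds because no two consecutive sites are high. For the
second, choose $j$ with $D=|y_j|+|y_n-y_j|$. There are at least $|y_j|$
distinct sites among $y_0,\dots,y_{j-1}$, and at least $|y_n-y_j|$ among
$y_j,\dots,y_{n-1}$. In each group at most $N$ of the distinct sites are high.

Applying one inequality to each part of $\theta=\kappa+4\log\theta$, we find
\[
\theta\ell\ge\kappa(D-2N)+(2n-2)\log\theta .
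\]
As $\lambda t=ta+\kappa D+t/\theta$, the terms $\kappa D$ cancel
in~\eqref{product}, leaving
\[
I_t(y)\le\exp\{ta+t/\theta+2\kappa N\}\,\theta^{2-n}.
\]
There are $(2d)^n$ paths with $n$ steps, and
$\sum_{n\ge0}(2d)^n\theta^{2-n}\le2\theta^2$ once $\theta\ge4d$. Finally,
$t/\theta+2\kappa N+\log(2\theta^2)=o(t\eps)$ by (G1).
\end{proof}

\subsection{Analysis of the variational problem}\label{se.vari}

\begin{lemma}[The maximum and the maximiser]\label{vari}
As $t\uparrow\infty$, the variable $We^{-M}$ converges in law to a standard
exponential variable, $Z/\rho\Rightarrow Y$, and the probabilities of
{\rm(G2)} and {\rm(G3)} tend to one.
\end{lemma}

\begin{proof}
For $0<s<1$, \eqref{tail} gives $P(e^{-M}>s)=\prod_z(1-sw(z))$. Since
$(1-s)^w\le1-sw\le e^{-sw}$ for $0\le w\le1$, it follows that
\[
(1-s)^W\le P\big(e^{-M}>s\big)\le e^{-sW}.
\]
Taking $s=v/W$ with $v>0$ fixed proves the first claim. Integrating the left
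inequality over $s$ gives $E[e^{-M}]\ge1/(W+1)$.

For $z\in\Z^d$ let $M_z=\max\{0,\sup_{x\ne z}\psi(x)\}$. This variable is
independent of $\psi(z)$, and $0\le M_z\le M$. So by~\eqref{tail}, for every
$g\ge0$,
\begin{equation}\label{race}
P\big(\psi(z)>M_z+g\big)=e^{-g}\,w(z)\,E\big[e^{-M_z}\big]
\ge e^{-g}\,\frac{w(z)}{W+1}.
\end{equation}
On the event on the left, $Z=z$ and $\psi(x)<M-g$ for all $x\ne z$. These
events are therefore disjoint, and summing over $z$ with $g=2\eps$ shows that
(G3) has probability at least $e^{-2\eps}W/(W+1)\to1$.

With $g=0$ we get $P(Z=z)\ge w(z)/(W+1)$ for all $z$. Hence the law of $Z$ is
within total variation distance $1/(W+1)$ of the law $e^{-|z|/\rho}/W$. By
Riemann sums the latter, rescaled by $\rho$, converges weakly to
$2^{-d}e^{-|x|}\,dx$. Thus $Z/\rho\Rightarrow Y$.

We have shown that $M-\log W$ and $Z/\rho$ converge in law. As
$\log W\sim d\log t$ and $\log\theta\to\infty$, the probability of (G2) tends
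to one.
\end{proof}

\subsection{Proof of the scaling limit theorem}\label{se.main}

By Lemmas~\ref{high} and~\ref{vari}, $P(G_t)\to1$. Suppose $G_t$ holds. Call a
path \emph{good} if $\Psi(y)>M-\eps$ and \emph{bad} otherwise.
Lemma~\ref{lower} and Proposition~\ref{upper} with $a=M-\eps$ give
\begin{equation}\label{bad}
\sum_{y\text{ bad}}I_t(y)\le e^{-t\eps/2}\,e^{2dt}U(t).
\end{equation}
If $y$ is good, then \eqref{score} and (G3) force its site of largest potential
to be $Z$, and \eqref{score} then gives $|y_n-Z|<\eps\rho$. So by
\eqref{paths} and~\eqref{bad},
\[
\sum_{z\colon|z-Z|\ge\eps\rho}\frac{u(t,z)}{U(t)}\le e^{-t\eps/2}.
\]
Hence on $G_t$ the Prokhorov distance between $\nu_t^{r_t}$ and
$\delta(Z/r_t)$ is at most $\eps\rho/r_t+e^{-t\eps/2}$, which tends to zero.
By Lemma~\ref{vari} we have $Z/r_t\Rightarrow Y$, and so
$\delta(Z/r_t)\Rightarrow\delta(Y)$ by continuity of $x\mapsto\delta(x)$.
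Theorem~\ref{main} follows. \qed

\subsection{Proof of the weak asymptotics and of complete localisation}
\label{se.extra}

(a) By~\eqref{score}, every path has score at most $M$. Lemma~\ref{lower} and
Proposition~\ref{upper} with $a=M$ therefore give
$\frac1t\log U(t)=M-2d+o(\eps)$ on $G_t$. The claim follows, because
$P(M-\log W\le v)\to\exp\{-e^{-v}\}$ by Lemma~\ref{vari}, and
$\log W=d\log t-d\log\log\log t+d\log2+o(1)$.

\medskip\noindent
(b) Suppose $G_t$ holds. The function
$\xi(z)-|z|/r_t=\psi(z)-4|z|(\log\theta)/t$ is everywhere at most $\psi$, and
by (G2) it equals $M-o(\eps)$ at $Z$. So $Z_t^*=Z$ by (G3). In view
of~\eqref{bad}, it remains to bound the weight of the good paths that do not
end at~$Z$.

Let $y$ be such a path. Its site of largest potential is $Z$, so
$\xi(Z)>M-\eps+D(y)/\rho$. Every site $x$ on $y$ has $|x|\le D(y)$, and
therefore $\xi(Z)-\xi(x)>M-\eps-\psi(x)$. This is at least $\eps\ge1/\theta$ if
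$x\ne Z$, by (G3), and at least $e^\theta/\theta$ if $x$ is low,
by~\eqref{room}.

Cut $y$ at its last visit to $Z$, into a path $y'$ ending at $Z$ and further
sites $x_1,\dots,x_k$ with $k\ge1$. Since $Z$ is high, (G1) shows that $x_i$ is
low for at least $k/2$ indices $i$. By~\eqref{weight}, the function
$s\mapsto e^{-s\xi(Z)}I_s(y')$ is nondecreasing, so
$I_{t-s}(y')\le e^{-s\xi(Z)}I_t(y')$ for $0\le s<t$. (This is a pathwise form
of a comparison used in~\cite{GKM07}, with $\xi(Z)$ in place of an eigenvalue.)
Let $s_i$ be the duration of the stay at $x_i$, and $s=s_1+\dots+s_k$. Then
\begin{align*}
I_t(y)&=\int_{\R_+^k}I_{t-s}(y')\exp\Big\{\sum_{i=1}^ks_i\xi(x_i)\Big\}
\one\{s<t\}\,ds_1\cdots ds_k\\
&\le I_t(y')\prod_{i=1}^k\frac1{\xi(Z)-\xi(x_i)}
\le I_t(y')\,\big(\theta e^{-\theta/2}\big)^k .
\end{align*}
Summing over $y'$ and the at most $(2d)^k$ continuations of length $k$, and
using \eqref{paths} and~\eqref{bad}, we conclude that
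\[
1-\frac{u(t,Z)}{U(t)}\le e^{-t\eps/2}
+\sum_{k\ge1}\big(2d\,\theta e^{-\theta/2}\big)^k\to0 .
\]
This proves Theorem~\ref{extra}. \qed

\section{Concluding remarks}

The proofs of Lemma~\ref{lower} and Proposition~\ref{upper} use nothing about
the potential except that it is nonnegative and satisfies (G1) and (G2). The
exponential law enters only through~\eqref{tail}. Its exact form is what makes
\eqref{race} so simple, and for other tails this inequality would need a
substitute.

The method relies on the islands being single sites. The gap between the
optimal site and the low sites, here of order $\log t$, has to be large enough
to pay for the number of paths. For double-exponential tails the corresponding
gap stays bounded, and local eigenvalues take the place of the potential
values, as in~\cite{BKS18}.

Finally, all our estimates concern one large time $t$, which is all that
convergence in law requires. We have not addressed the almost sure asymptotics
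of the total mass, a separate result of~\cite{LM12}.

\end{document}
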